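\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\LL{,\ldots,}
\def\cupcup{\cup\cdots\cup}
\def\capcap{\cap\cdots\cap}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}

\title{Colouring graphs without anticomplete subgraphs\\ of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph \emph{$(s,c)$-free} if it has no $s$ vertex-disjoint subgraphs, each of chromatic number at least $c$, with no edges between them. El-Zahar and Erd\H{o}s asked in 1985 whether $(2,c)$-free graphs of bounded clique number have bounded chromatic number. Liu and Meng recently showed that they do not, even when the girth is large. This leaves the question of how much of the statement is true.

We prove that for sparse graphs it is true up to a polylogarithmic factor: every $n$-vertex $(s,c)$-free graph with no $K_{t,t}$ subgraph has chromatic number at most $(\log n)^K$, where $K$ depends only on $s,c,t$. This is the right order of growth, because for every $K$ there is a $c$ such that $(2,c)$-free graphs of large girth can have chromatic number $(\log n)^K$. If only the clique number is bounded, we obtain the upper bound $n^{o(1)}$. We also answer the original question for every $c$ except $4$.

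The main step is a container argument. It shows that a graph of large girth and maximum degree $d$, whose large subsets are all fairly dense, has a subgraph of large chromatic number with only $n/d$ vertices.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and logarithms are natural. We write $|G|$ for the number of vertices of $G$. For $A\subseteq V(G)$, we write $\chi(A)$ and $\Delta(A)$ for the chromatic number and maximum degree of $G[A]$, and $N(A)$ for the set of vertices with a neighbour in $A$. Disjoint sets with no edge between them are \emph{anticomplete}.

Graphs without $s$ pairwise anticomplete cycles are very restricted. Nguyen, Scott and Seymour~\cite{paths} showed that they have only polynomially many induced paths. Their proof rests on a theorem of Bonamy et al.~\cite{bonamy}: if such a graph $G$ has no $K_{t,t}$ subgraph, then deleting $O(\log |G|)$ vertices leaves a forest, and the logarithm is needed. Chudnovsky, Reinald and Thomass\'e~\cite{crt} extended this theorem from cycles to models of any fixed planar minor.

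What survives if we exclude far less? Say $G$ is \emph{$(s,c)$-free} if there are no $s$ pairwise anticomplete subsets of $V(G)$, each with chromatic number at least $c$. The central question about these graphs is due to El-Zahar and Erd\H{o}s~\cite{ee}:

\begin{prob}\label{ee}
Is it true, for all $c,t\ge 1$, that $(2,c)$-free graphs with no $K_t$ subgraph have bounded chromatic number?
\end{prob}

They proved that it is true when $c\le 3$. Nguyen, Scott and Seymour~\cite{nss} proved the variant in which one of the two anticomplete subgraphs need only have large minimum degree. But very recently Liu and Meng~\cite{lm} showed, by a probabilistic construction, that there are $(2,7)$-free graphs with arbitrarily large girth and chromatic number.

So any bound must depend on the number of vertices. Graphs of large girth can have chromatic number as large as a power of $|G|$~\cite{erdos}, and as far as we know, no subpolynomial bound was available for $(2,c)$-free graphs with $c\ge 4$. Our main result is that in the setting of~\cite{bonamy}, which includes the graphs of Liu and Meng, \ref{ee} fails by no more than a power of a logarithm.

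\begin{thm}\label{upper}
For all integers $s,c,t\ge 1$ there exists $K$ such that every $(s,c)$-free graph with $n\ge 3$ vertices and no $K_{t,t}$ subgraph has chromatic number at most $(\log n)^K$.
\end{thm}

Conversely, the logarithm is needed, and its exponent must grow with $c$.

\begin{thm}\label{lower}
For every $K\ge 2$ there exists $c=O(K^2\log K)$ with the following property. For every $g$, and all sufficiently large $n$, there is a $(2,c)$-free graph with $n$ vertices, girth more than $g$, and chromatic number at least $(\log n)^K$.
\end{thm}

Thus, for fixed $s,t\ge2$ and fixed large $c$, the maximum chromatic number of an $n$-vertex $(s,c)$-free graph with no $K_{t,t}$ subgraph is $(\log n)^{\Theta(1)}$. The same tools give two further results about \ref{ee} itself.

\begin{thm}\label{clique}
For all integers $s,c,t\ge 1$ there exists $K$ such that every $(s,c)$-free graph with $n\ge 3$ vertices and no $K_t$ subgraph has chromatic number at most $n^{K/\log\log n}$.
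\end{thm}

\begin{thm}\label{five}
There are $(2,5)$-free graphs with arbitrarily large girth and chromatic number.
\end{thm}

Two questions remain open. We have not decided \ref{ee} when $c=4$, and we do not know whether the bound in \ref{clique} can be made polylogarithmic.

Say a non-null graph $G$ is \emph{$(\beta,D)$-dense} if $\Delta(S)\ge D$ for every $S\subseteq V(G)$ with $|S|\ge\beta|G|$. It follows that in any set $S$, fewer than $\beta|G|$ vertices have fewer than $D$ neighbours in $S$. We will deduce \ref{upper} from the following, which does not mention anticomplete sets.

\begin{thm}\label{small}
For every integer $c\ge 1$ there exist $\beta\in(0,1)$ and $a\ge 1$ such that the following holds for all sufficiently large $L$ and all $d\ge L^a$. Let $G$ be a $(\beta,d/L)$-dense graph with at most $e^L$ vertices, maximum degree at most $d$, and girth more than $2c+2$. Then there exists $A\subseteq V(G)$ with $|A|\le |G|/d$ and $\chi(A)>c$.
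\end{thm}

Here is an outline. If some linear-sized set has maximum degree less than $d^{1-\gamma}$, where $d$ is the current maximum degree and $\gamma>0$ is a small constant, we move into that set. This can happen only $O(\log\log n)$ times, and that is where the power of $\log n$ comes from. When it stops, random sampling removes the short cycles, and \ref{small} supplies a set of large chromatic number that is too small to have neighbours everywhere.

A random set does not prove \ref{small}: the density hypothesis only controls random sets of about $L|G|/d$ vertices, and these may dominate almost everything. Instead we choose layers $Y_1,Y_2,\ldots$ of rapidly increasing size. Each is a random sample of the vertices that have a neighbour in every earlier layer. This imitates Zykov's construction~\cite{zykov}, with unbalanced layers as in~\cite{prs}. The vertices in question form a tiny part of $G$, so the density hypothesis says nothing about them directly. We therefore enclose the colour classes of a supposed $c$-colouring in ``containers'', working from the last layer to the first. Then we apply the hypothesis to the containers, working from the first layer to the last.

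Containers originate with Kleitman and Winston~\cite{kw} and were developed in~\cite{bms,st}. Their use against all colourings of a random structure is due to Nenadov and Steger~\cite{ns}. We prove the versions we need. Apart from Chernoff's inequalities, we assume only the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{kst}, that a graph with $v$ vertices and no $K_{t,t}$ subgraph has $O_t(v^{2-1/t})$ edges.

\section{Some lemmas about sampling}

With $c$ fixed, say a non-null graph $H$ is \emph{$M$-good} if it has a set of at least $|H|/M$ vertices that is either stable, or anticomplete to some $A\subseteq V(H)$ with $\chi(A)\ge c$. Both upper bounds come from:

\begin{thm}\label{good}
Let $G$ be a non-null $(s,c)$-free graph, all of whose non-null induced subgraphs are $M$-good. Then $\chi(G)\le 1+M^s\log|G|$.
\end{thm}
\begin{proof}
Let $H$ be a non-null induced subgraph. Apply the definition to $H$, then to the subgraph induced on the large set obtained, and so on. The second outcome cannot occur $s$ times, so $H$ has a stable set of size at least $|H|/M^s$. After removing $k$ such stable sets from $G$, at most $|G|\exp(-k/M^s)$ vertices remain. This proves \ref{good}.
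\end{proof}

A \emph{$p$-random} subset of a set contains each element independently with probability $p$. The argument of Kleitman and Winston shows that density passes to such subsets.

\begin{thm}\label{sample}
For every $\beta\in(0,1)$ there exists $b\ge1$ with the following property. Let $G$ be $(\beta,D)$-dense, with $n$ vertices, and let $R$ be a $p$-random subset of $V(G)$, where $pD\ge b$. With probability at least $1-e^{-\beta pn/6}$, every $S\subseteq R$ with $|S|\ge 3\beta pn$ satisfies $\Delta(S)\ge \beta pD/2$.
\end{thm}
\begin{proof}
Choose $b\ge 2/\beta$ such that $\log(ex)\le \beta x/6$ for all $x\ge b$, and fix an order of $V(G)$. Given $S\subseteq V(G)$, start with $C=V(G)$ and $T=\emptyset$. While $|C|\ge \beta n$, take the first vertex $v\in C$ with at least $D$ neighbours in $C$, and delete it from $C$. If $v\in S$, also add $v$ to $T$ and delete its neighbours from $C$.

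At the end, $|T|\le n/D$, $|C|<\beta n$, $C\cap T=\emptyset$, and $T\subseteq S\subseteq C\cup T\cup N(T)$. The process runs identically with $T$ in place of $S$, so the final set $C=C(T)$ is determined by $T$.

For each $T$ that can arise, the probability that $T\subseteq R$ and $|C(T)\cap R|\ge 2\beta pn$ is at most $p^{|T|}e^{-\beta pn/3}$. Moreover,
$$\sum_{k\le n/D}\binom nk p^k\le (pD)^{n/D}(1+1/D)^n\le (epD)^{n/D}\le e^{\beta pn/6}.$$
So with the stated probability, this happens for no $T$. In that case let $S\subseteq R$ with $|S|\ge 3\beta pn$. At least $\beta pn$ vertices of $S$ lie in $T\cup N(T)$, and so some vertex of $T$ has at least $\beta pD-1\ge \beta pD/2$ neighbours in $S$. This proves \ref{sample}.
\end{proof}

This is already enough for graphs of bounded clique number.

\begin{proof}[Proof of \ref{clique}]
We may assume that $n$ is large. Let $\beta=1/(6c)$, let $b$ be as in \ref{sample}, and let $\lambda=\sqrt{\log n}$. By \ref{good}, it suffices to show that every non-null induced subgraph $H$ is $n^{O(1/\log\log n)}$-good.

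Start with $U=V(H)$. While some vertex of $U$ has more than $|U|/\lambda$ neighbours in $U$, replace $U$ by the set of these neighbours. This happens at most $t$ times, and afterwards $\Delta(U)\le |U|/\lambda$. Next, while there exists $S\subseteq U$ with $|S|\ge \beta|U|$ and $\Delta(S)<\Delta(U)/\lambda$, replace $U$ by $S$. This happens at most $1+\log n/\log\lambda$ times, and preserves the inequality $\Delta(U)\le|U|/\lambda$. Now $|U|\ge |H|/n^{O(1/\log\log n)}$, and $H[U]$ is $(\beta,d/\lambda)$-dense, where $d=\Delta(U)$.

If $d\le 2b\lambda$, then $U$ includes a stable set of size at least $|U|/(2b\lambda+1)$, as required. Otherwise let $p=b\lambda/d\le 1/2$, and let $R$ be a $p$-random subset of $U$. Note that $p|U|\ge b\lambda^2$. By \ref{sample}, with probability $1-e^{-\Omega(\lambda^2)}$ we have $|R|\ge p|U|/2$ and every stable subset of $R$ has size less than $3\beta p|U|$; and then $\chi(R)>c$.

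The expected fraction of $U$ outside $R\cup N(R)$ is at least $(1-p)^{d+1}\ge e^{-4b\lambda}$. Since $\lambda$ is large, there is an outcome in which $\chi(R)>c$ and this fraction is at least $e^{-4b\lambda}/2$. This proves \ref{clique}.
\end{proof}

\section{Reducing \ref{upper} to \ref{small}}

In view of \ref{good}, the next result shows that \ref{small} implies \ref{upper}.

\begin{thm}\label{reduce}
Assume \ref{small}. For all $c,t\ge1$ there exists $K$ such that, if $n$ is sufficiently large, every non-null graph $H$ with at most $n$ vertices and no $K_{t,t}$ subgraph is $(\log n)^K$-good.
\end{thm}
\begin{proof}
Let $\beta_0,a$ be the constants given by \ref{small}, and put $\beta=\beta_0/6$, $g=2c+2$ and $\gamma=1/(2agt)$. Start with $U=V(H)$. While $\Delta(U)^\gamma>\log n$ and there exists $S\subseteq U$ with $|S|\ge\beta|U|$ and $\Delta(S)<\Delta(U)^{1-\gamma}$, replace $U$ by $S$. There are at most $1+\gamma^{-1}\log\log n$ steps, so at the end
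$$|U|\ge \beta(\log n)^{-\log(1/\beta)/\gamma}|H|.$$

Let $d=\Delta(U)$ and $\lambda=d^\gamma$. If $\lambda\le\log n$, then $U$ includes a stable set of size at least $|U|/(1+(\log n)^{1/\gamma})$, and we are done. So we assume that $\lambda>\log n$, and hence $H[U]$ is $(\beta,d/\lambda)$-dense. Let $p=\lambda^{2a}/d$; thus $(pd)^g=d^{1/t}$.

\medskip\noindent
(1) \emph{$H[U]$ has a $(\beta_0,\beta pd/(2\lambda))$-dense induced subgraph $G'$ with at most $2p|U|$ vertices, maximum degree at most $100pd$, and girth more than $g$.}

\medskip\noindent
To choose a cycle $v_1\cdots v_\ell$ in $H[U]$, first choose the path $v_1\cdots v_{\ell-2}$, in at most $|U|d^{\ell-3}$ ways. The edge $v_{\ell-1}v_\ell$ then lies within a set of at most $2d$ vertices. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, there are therefore $O(|U|d^{\ell-1-1/t})$ cycles of length $\ell$.

Let $R$ be a $p$-random subset of $U$. The expected number of cycles of $H[R]$ of length at most $g$ is $O(p|U|(pd)^{g-1}d^{-1/t})=o(p|U|)$. The expected number of vertices of $H[R]$ with degree more than $100pd$ is at most $p|U|/100$. So with probability at least $3/4$, we can destroy all these cycles and vertices by deleting at most $p|U|/4$ vertices.

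Since $p|U|\ge pd\ge pd/\lambda\ge\log n$, with probability $1-o(1)$ we also have $3p|U|/4\le |R|\le 2p|U|$, and the conclusion of \ref{sample} holds with $D=d/\lambda$. Fix an outcome with all these properties, and let $G'$ be what remains of $H[R]$ after the deletions. Since $\beta_0|G'|\ge 3\beta p|U|$, this proves (1).

\medskip
Put $L=\lambda^2$ and $d'=100pd=100L^a$. Then $|G'|\le e^L$ and $\beta pd/(2\lambda)\ge d'/L$. By \ref{small} there exists $A\subseteq V(G')$ with $\chi(A)>c$ and $|A|\le |G'|/d'\le |U|/(50d)$. At least half of $U$ lies outside $A\cup N(A)$. This proves \ref{reduce}.
\end{proof}

\section{Containers for common neighbourhoods}

Suppose that few vertices have a neighbour in each of $I_1\LL I_j$. We want to enlarge these sets, choosing from a short list, in such a way that few vertices have \emph{many} neighbours in each of them.

\begin{thm}\label{containers}
Let $c\ge1$ be an integer, let $\beta>0$, let $L$ be sufficiently large in terms of $c,\beta$, and put $Q=L^{2c+3}$. Let $G$ have $n\le e^L$ vertices, maximum degree at most $d$, and no cycle of length four. Let $q\ge1$ be an integer such that $\delta=qd/n$ satisfies $\delta\le 1$ and $\delta^cd\ge Q$. Then for all $F\subseteq V(G)$ and $1\le j\le c$, there is a set $\mathcal C(F,j)$ of at most $e^{qQ}$ sequences $(C_1\LL C_j)$ of subsets of $V(G)$ such that:
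\begin{itemize}
\item for each of these sequences, fewer than $\beta n$ vertices of $F$ have at least $d/L$ neighbours in each of $C_1\LL C_j$; and
\item if $I_1\LL I_j\subseteq V(G)$ and $|F\cap N(I_1)\capcap N(I_j)|<\delta^jn/Q$, then one of these sequences satisfies $I_i\subseteq C_i$ for $1\le i\le j$.
\end{itemize}
\end{thm}
\begin{proof}
Fix an order of $V(G)$, and let $I_1\LL I_j$ be as in the second bullet. We begin with $C_1=\cdots=C_j=V(G)$ and shrink these sets in a series of \emph{attempts}, always keeping $I_i\subseteq C_i$. Before each attempt, let $F_0$ be the set of vertices of $F$ with at least $d/L$ neighbours in each of $C_1\LL C_j$. If $|F_0|<\beta n$, we stop.

For $0\le i\le j$, an \emph{$i$-frame} is a set $F_i\subseteq F\cap N(I_1)\capcap N(I_i)$, with a set $P_i(u)$ of neighbours of $u$ for each $u\in F_i$, such that
\begin{itemize}
\item $|F_i|\ge \delta^in/L^{2i+1}$;
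\item $|P_i(u)\cap C_k|\ge d/(3^iL)$ for all $u\in F_i$ and $1\le k\le j$; and
\item no vertex belongs to more than $L^{2i+1}|F_i|d/n$ of the sets $P_i(u)$.
\end{itemize}
If we have not stopped, then $F_0$ is a $0$-frame, with $P_0(u)$ the set of all neighbours of $u$. By hypothesis there is no $j$-frame. An attempt tries to construct an $i$-frame from an $(i-1)$-frame, for $i=1\LL j$ in turn, as follows. Put
$$f=|F_{i-1}|,\qquad D=\frac{d}{3^{i-1}L},\qquad M=\frac{L^{2i-1}fd}{n},$$
$$m=\left\lceil\frac{fD}{4n}\right\rceil,\qquad M'=\frac{L^{2i+1}qmd}{n}.$$
Since $L$ is large, $D\ge 16d/L^2\ge 16$ and $fD/(4n)\ge1$. Consequently
$$\delta f/L^2\le qm\le f/4\qquad\text{and}\qquad M'\ge\delta^id\ge2.$$

Starting from $F_i=\emptyset$, we make $q$ \emph{moves}, each of which tries to add $m$ vertices to $F_i$. Just before a move, call a vertex \emph{full} if it belongs to more than $M'-1$ of the sets $P_i(u)$ defined so far. Call $u\in F_{i-1}\setminus F_i$ \emph{available} if fewer than $D/2$ members of $P_{i-1}(u)$ are full. Let $X$ be the set of vertices of $C_i$ that belong to $P_{i-1}(u)$ for at least $m$ available vertices $u$.

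\medskip\noindent
(1) \emph{$|X|\ge n/L^{2c+1}$.}

\medskip\noindent
There are at most $2qmd/M'=2n/L^{2i+1}$ full vertices. Each lies in at most $M$ of the sets $P_{i-1}(u)$, so they occur in these sets at most $2fd/L^2\le fD/8$ times in total. Thus at most $f/4$ of these sets contain at least $D/2$ full vertices. As $|F_i|\le f/4$, at least $f/2$ vertices are available.

There are therefore at least $fD/2$ pairs $(u,y)$ with $u$ available and $y\in P_{i-1}(u)\cap C_i$. At most $(m-1)n\le fD/4$ of them have $y\notin X$. Hence $|X|\ge fD/(4M)\ge n/L^{2i+1}$. This proves (1).

\medskip
If $X\cap I_i=\emptyset$, the move \emph{fails}: we replace $C_i$ by $C_i\setminus X$ and abandon the attempt. Otherwise let $y$ be the first vertex of $X\cap I_i$. Add to $F_i$ the first $m$ available vertices $u$ with $y\in P_{i-1}(u)$. For each of them, obtain $P_i(u)$ from $P_{i-1}(u)$ by removing $y$ and the vertices that were full before the move.

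Each new set has at least $D/2-1\ge D/3$ vertices in each $C_k$. The $m$ new sets are pairwise disjoint, because the $m$ new vertices are all adjacent to $y$ and there is no cycle of length four. So every vertex still belongs to at most $M'$ of the sets $P_i(u)$. If all $q$ moves succeed, then $|F_i|=qm$ and we have an $i$-frame.

Since there is no $j$-frame, every attempt ends with a failed move. By (1), the process stops after at most $cL^{2c+1}$ attempts, and so after at most $c^2qL^{2c+1}$ moves. Given $F$ and $j$, the entire process is determined by the outcomes of its moves, and each outcome is either a vertex $y$ or failure. So as $I_1\LL I_j$ vary, the number of possible final sequences is at most $(n+1)^{c^2qL^{2c+1}}\le e^{qQ}$. Let $\mathcal C(F,j)$ be the set of these sequences. This proves \ref{containers}.
\end{proof}

\section{Finding a small subgraph of large chromatic number}

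Now we can complete the proof of \ref{upper}.

\begin{proof}[Proof of \ref{small}]
Let $V=V(G)$ and $n=|G|$, and put
$$\beta=\tfrac12(2c)^{-c},\qquad Q=L^{2c+3},\qquad \delta_0=Q^{-2\cdot4^{c+1}}.$$
Define $a$ by $L^a=\delta_0^{-(c+2)}$; it depends only on $c$.

At least $n/2$ vertices have degree at least $d/L$, and no two vertices have two common neighbours. Counting two-edge paths gives $n\ge d^2/(4L^2)\ge d/\delta_0$. Let $q=\lfloor\delta_0n/d\rfloor\ge1$ and $\delta=qd/n$. Then $\delta_0/2\le\delta\le\delta_0$, and
$$\delta^cd\ge 1/\delta_0\ge 2Q.$$
In particular \ref{containers} applies.

We first list the sets that the layers must hit. Let $\mathcal F_c=\{V\}$, and define $\mathcal F_{c-1}\LL\mathcal F_0$ in turn as follows. Call a set \emph{$j$-basic} if it is the $(j+1)$st term of a member of $\mathcal C(F,k)$, for some $k$ with $j<k\le c$ and some $F\in\mathcal F_k$. Let $\mathcal F_j$ consist of all sets $V\setminus(Z_1\cupcup Z_{c-j})$, where each $Z_i$ is the intersection of at most $(c+1)^c$ $j$-basic sets. By downward induction, $\log|\mathcal F_j|=O_c(qQ)$. So $|\mathcal F_j|\le\exp(qQ^2)$ for $0\le j\le c$.

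For $1\le j\le c+1$, let $r_j=Q^{4^j}\delta^{2-j}/d\le1$, and let $R_j$ be an $r_j$-random subset of $V$, all chosen independently. Put $U_0=V$, and define
$$Y_j=R_j\cap U_{j-1},\qquad U_j=(U_{j-1}\cap N(Y_j))\setminus Y_j.$$

\medskip\noindent
(1) \emph{With probability at least $1-(c+1)/Q$, we have $|Y_1\cupcup Y_j|\le qQ^{2\cdot4^j}\le n/d$ for $1\le j\le c+1$.}

\medskip\noindent
Let $T_0$ be the one-vertex rooted tree. For $j\ge1$, let $T_j$ be the rooted tree whose root has children labelled $1\LL j$, where the child labelled $i$ is the root of a copy of $T_{i-1}$.

Suppose that $u\in U_j$, where $j\le c$. Then there is a homomorphism from $T_j$ to $G$ that maps the root to $u$, and each vertex labelled $i$ into $Y_i$. The sets $Y_1\LL Y_j,U_j$ are pairwise disjoint, and distinct neighbours of any vertex of $T_j$ are mapped into different sets of this list. So paths of $T_j$ are mapped to non-backtracking walks of length at most $2c$. Since the girth is more than $2c$, the map is injective.

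Summing over all injective homomorphisms that map the root to $u$, we see that $u\in U_j$ with probability at most $p_j$, where $p_j$ is the product of $dr_i$ over the labels $i$ of the non-root vertices of $T_j$. Now $p_0=1$ and $p_j=dr_jp_{j-1}^2$, so by induction $p_j\le Q^{2\cdot4^j}\delta^j$. Hence the expected size of $Y_j$ is at most $nr_jp_{j-1}\le qQ^{6\cdot4^{j-1}}$.

By Markov's inequality, with the stated probability $|Y_j|\le qQ^{6\cdot4^{j-1}+1}$ for each $j$. Summing these bounds, and using $q\le\delta_0n/d$, proves (1).

\medskip\noindent
(2) \emph{There is an outcome in which the inequalities of (1) hold, and so does the following. Let $0\le j\le c$, let $F\in\mathcal F_j$, and let $I_i\subseteq Y_i$ for $1\le i\le j$. If $S=F\cap N(I_1)\capcap N(I_j)$ is disjoint from $Y_{j+1}$, then $|S|<\delta^jn/Q$.}

\medskip\noindent
Fix $j$, and condition on $R_1\LL R_j$, supposing that $|Y_1\cupcup Y_j|\le qQ^{2\cdot4^j}$. There are then at most $\exp(2qQ^{2\cdot4^j})$ choices of $F,I_1\LL I_j$. Consider one with $|S|\ge\delta^jn/Q$. Every vertex of $S$ lies in $U_j$ or in $Y_1\cupcup Y_j$, and the latter set has size at most $n/d\le\delta^jn/(2Q)$. So the probability that $S$ is disjoint from $Y_{j+1}$ is at most
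$$\exp\left(-r_{j+1}\delta^jn/(2Q)\right)=\exp\left(-qQ^{4^{j+1}-1}/2\right).$$
Since $4^{j+1}-1\ge2\cdot4^j+1$, the sum of these probabilities over all choices is at most $1/Q$. As $2(c+1)/Q<1$, this proves (2).

\medskip
Fix such an outcome, and let $A=Y_1\cupcup Y_{c+1}$. Then $|A|\le n/d$. Suppose for a contradiction that $G[A]$ has a proper colouring with $c$ colours, and let $Y_i^x$ be the set of vertices in $Y_i$ with colour $x$. A \emph{word} is a sequence of distinct colours. For a word $\sigma=(x_1\LL x_j)$, put
$$N_\sigma=N(Y_1^{x_1})\capcap N(Y_j^{x_j}),$$
with $N_\sigma=V$ when $j=0$. No vertex of $N_\sigma\cap Y_{j+1}$ has a colour that appears in $\sigma$.

By downward induction on $j$, we will define for each word $\sigma$ of length $j$ a set $F_\sigma\in\mathcal F_j$ such that
$$F_\sigma\cap N_\sigma\cap Y_{j+1}=\emptyset.$$
Once $F_\sigma$ is defined, (2) gives $|F_\sigma\cap N_\sigma|<\delta^jn/Q$. So if $j\ge1$ we may choose $(C_1^\sigma\LL C_j^\sigma)\in\mathcal C(F_\sigma,j)$ with $Y_i^{x_i}\subseteq C_i^\sigma$ for each $i$.

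If $j=c$, take $F_\sigma=V$. Now let $j<c$. For each colour $x$ not in $\sigma$, let $Z_{\sigma x}$ be the intersection of the sets $C^\tau_{j+1}$ over all words $\tau$ that begin with $\sigma x$, including $\sigma x$ itself. Thus $Y_{j+1}^x\subseteq Z_{\sigma x}$, and so
$$F_\sigma=V\setminus\bigcup_{x\text{ not in }\sigma}Z_{\sigma x}$$
has the required properties. This completes the definition.

\medskip\noindent
(3) \emph{For $0\le j\le c$ there are a word $\sigma$ of length $j$ and a set $W\subseteq V$ with $|W|\ge n/(2c)^j$, such that each vertex of $W$ has at least $d/L$ neighbours in $Z_\rho$ for every nonempty initial segment $\rho$ of $\sigma$. Moreover, any such $\sigma,W$ satisfy $|W\cap F_\sigma|<\beta n$.}

\medskip\noindent
We prove the second statement first. If $j=0$ then $|F_\sigma|<n/Q<\beta n$. If $j\ge1$, and $\rho$ is the initial segment of $\sigma$ of length $i$, then $Z_\rho\subseteq C_i^\sigma$; so the statement follows from the first bullet of \ref{containers}.

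For the first statement we use induction, starting with $W=V$. Given $\sigma,W$ for some $j<c$, the second statement provides a colour $x$ not in $\sigma$ with $|W\cap Z_{\sigma x}|\ge(|W|-\beta n)/c$. Let $W'$ be the set of vertices of $W\cap Z_{\sigma x}$ with at least $d/L$ neighbours in $W\cap Z_{\sigma x}$. Since $G$ is $(\beta,d/L)$-dense,
$$|W'|\ge |W|/c-2\beta n\ge n/(2c)^{j+1}.$$
So $\sigma x$ and $W'$ are as required. This proves (3).

\medskip
Take $j=c$ in (3). Then $F_\sigma=V$, and so $2\beta n\le|W|<\beta n$, a contradiction. Hence $\chi(A)>c$. This proves \ref{small}, and therefore \ref{upper}.
\end{proof}

\section{A random multipartite graph}

We turn to lower bounds. Both constructions are random multipartite graphs in which different pairs of parts are joined with very different densities. Short cycles are removed as in~\cite{erdos}. If $A$ is a set of vertices and $V_i$ is a part, we write $A_i$ for $A\cap V_i$.

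\begin{thm}\label{random}
Let $g,k\ge3$ be integers, let $\theta=2k/(2k-5)$, and let $n$ be sufficiently large in terms of $g,k$. Let $m\ge2$, and for distinct $i,j\in\{1\LL m\}$ let $d_{ij}=d_{ji}$ satisfy
$$(m\log n)^{10k}\le d_{ij}\le n^{1/(3g)}.$$
Then there is a graph $G$ with girth more than $g$ and $\chi(G)\ge m/4$, whose vertex set is partitioned into stable sets $V_1\LL V_m$ of size at most $n$, such that:
\begin{itemize}
\item[\rm(a)] for $i\ne j$, each vertex of $V_i$ has at most $2d_{ij}$ neighbours in $V_j$;
\item[\rm(b)] for $i\ne j$, if $X\subseteq V_i$ and $Y\subseteq V_j$ both have size at least $3n\log n/d_{ij}$, then there is an edge between $X$ and $Y$; and
\item[\rm(c)] if $A\subseteq V(G)$ is \emph{thin}, meaning that $\min(|A_i|,|A_j|)\le n/d_{ij}^\theta$ for all $i\ne j$, then $\chi(A)\le k$.
\end{itemize}
\end{thm}
\begin{proof}
Put $d_0=(m\log n)^{10k}$. Take $m$ parts of size $n$, and join each vertex of $V_i$ to each vertex of $V_j$ independently with probability $d_{ij}/n$. Then (a) fails with probability at most $m^2ne^{-d_0/3}=o(1)$. For given $i,j$, with $v=\lceil3n\log n/d_{ij}\rceil$, (b) fails with probability at most $n^{2v}\exp(-v^2d_{ij}/n)\le n^{-v}$; these probabilities sum to $o(1)$.

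\medskip\noindent
(1) \emph{With probability $1-o(1)$, every nonempty thin set $S$ spans fewer than $k|S|/2$ edges.}

\medskip\noindent
Let $|S|=v$ and $z=\min(v/n,1/d_0)$. For $i\ne j$, put $y=\min(|S_i|,|S_j|)/n$. Then $y\le z$ and $y\le d_{ij}^{-\theta}$. So the expected number of edges between $S_i$ and $S_j$ is at most
$$vyd_{ij}\le vy^{1-1/\theta}\le vz^{5/(2k)}.$$
A sum of independent indicator variables with mean $\mu$ is at least $u$ with probability at most $(e\mu/u)^u$. Hence $S$ spans at least $kv/2$ edges with probability at most $((2m^2)^{k/2}z^{5/4})^v$. There are at most $(em/z)^v$ sets of size $v$, and $em(2m^2)^{k/2}z^{1/4}\le1/\log n$. Summing over $v\ge1$ proves (1).

\medskip
Subsets of thin sets are thin, so the conclusion of (1) implies that thin sets induce $(k-1)$-degenerate graphs, which gives (c). The expected number of cycles of length at most $g$ is at most $g(m\max d_{ij})^g\le gn^{2/3}$. So there is an outcome satisfying (a), (b), (c) in which we can destroy all these cycles by deleting at most $n$ vertices. Let $G$ be the graph that remains; it still satisfies (a), (b), (c).

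By (b), a stable set has more than $n/m$ vertices in at most one part, and so has size at most $2n$. Since $|G|\ge mn/2$, we have $\chi(G)\ge m/4$. This proves \ref{random}.
\end{proof}

\section{Choosing the densities}

The simpler choice gives each pair of parts a scale of its own.

\begin{proof}[Proof of \ref{five}]
Let $g,m\ge3$, and let $n$ be large. For $i<j$ and $i'<j'$ in $\{1\LL m\}$, say that $ij$ is \emph{above} $i'j'$ if $i<i'$, or if $i=i'$ and $j>j'$. This is a linear order. Give the highest pair $e$ the value $d_e=n^{1/(3g)}$, and give each other pair the tenth root of the value of the pair just above it. Let $G$ be given by \ref{random} with $k=3$, so that $\theta=6$, and put $t_e=n/d_e^6$. Whenever $e$ is above $f$, we have
\begin{equation}\tag{$*$}
t_f\ge 3n\log n/d_e\qquad\text{and}\qquad t_f\ge 2md_et_e.
\end{equation}
Call $ij$ \emph{thick} for a set $A$ if $|A_i|,|A_j|>t_{ij}$.

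\medskip\noindent
(1) \emph{If $\chi(A)\ge5$, then there exist $i<j<\ell$ such that $ij$ and $j\ell$ are both thick for $A$.}

\medskip\noindent
Suppose not. Call $i$ a \emph{source} if $ij$ is thick for some $j>i$. Let $i<j$ be sources. Then $ij$ is not thick, while $|A_j|>t_{j\ell}\ge t_{ij}$ for some $\ell>j$. Therefore $|A_i|\le t_{ij}$.

Let $X$ be the set of vertices that belong to $A_j$ for some source $j$, and have no neighbour in $A_i$ for any source $i<j$. Then $X$ is stable. By (a) and $(*)$, if $j$ is a source and $\ell>j$ then
$$|A_j\setminus X|\le\sum_{i<j}2d_{ij}t_{ij}\le t_{j\ell}.$$
So no pair is thick for $A\setminus X$, and $\chi(A\setminus X)\le3$ by (c). Thus $\chi(A)\le 4$, a contradiction. This proves (1).

\medskip
Now let $\chi(A),\chi(B)\ge5$. Choose $i<j<\ell$ for $A$ and $i'<j'<\ell'$ for $B$, as in (1). By symmetry we may assume that $j\le j'$. Then $i\ell'$ is above both $ij$ and $j'\ell'$. Since $|A_i|>t_{ij}$ and $|B_{\ell'}|>t_{j'\ell'}$, it follows from $(*)$ and (b) that there is an edge between $A_i$ and $B_{\ell'}$. So $G$ is $(2,5)$-free. This proves \ref{five}.
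\end{proof}

There is only room for $O(\log\log n)$ such scales, so to reach a power of $\log n$ we must let many pairs share one. We index the parts by the leaves of a binary tree, use one scale for each level of the tree, and make small adjustments within each scale.

\begin{proof}[Proof of \ref{lower}]
We may assume that $g\ge3$. Put
$$k=\lceil18K\rceil,\qquad \theta=\frac{2k}{2k-5},\qquad r=\left\lceil\frac{k\log k}{10}\right\rceil,\qquad c=(2r+1)k+2.$$
Then $c=O(K^2\log K)$, and $5/(2k)\le\log\theta\le3/k$. Also $\theta^3\le1+1/\theta$. Since $\theta^{4r}\ge k$, we have
\begin{equation}\tag{$\dagger$}
2\sum_{i\ge1}\theta^{-4ri}\le\frac{2}{k-1}\le1-\frac1\theta.
\end{equation}

Let $n$ be large; for now it denotes the size of the parts. For $\ell\ge0$, put
$$T_\ell=\theta^{4\ell}(\log\log n)^2,\qquad t_\ell=n\exp(-\theta^2T_\ell).$$
Let $h$ be the largest integer with $\theta T_h\le(\log n)/(3g)$, and let $m=2^h$. Then
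$$m=(\log n)^{\alpha+o(1)},\qquad\text{where }\ \alpha=\frac{\log2}{4\log\theta}>\frac k{18}\ge K.$$
In particular $6m\log n\le\exp((\theta^3-\theta^2)T_0)$, and so for all $\ell\ge0$,
\begin{equation}\tag{$\ddagger$}
6mn\log n\cdot\exp(-\theta^3T_\ell)\le t_\ell.
\end{equation}

Index the parts by $\{0,1\}^h$. For distinct indices $x,y$, let $\ell=\ell(x,y)$ be the largest coordinate in which they differ, and define $d_{xy}=d_{yx}$ by
$$\log d_{xy}=T_\ell+2(x_\ell-y_\ell)\sum_{\substack{1\le i<\ell\\ i\equiv\ell\ (\mathrm{mod}\ r)}}T_i(x_i-y_i).$$
By $(\dagger)$, we have $T_\ell/\theta\le\log d_{xy}\le\theta T_\ell$. So \ref{random} applies; let $G$ be the graph it provides. Note that if $j\ge\ell(x,y)$ then $t_j\le n/d_{xy}^\theta$.

Let $A,B\subseteq V(G)$ be anticomplete. By symmetry we may assume that the largest of all the sets $A_x$ and $B_x$ is $B_b$, for some index $b$. We will show that $\chi(A)<c$. For each $x\ne b$, since $|A_x|\le|B_b|$, it follows from (b) that
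$$|A_x|<3n\log n/d_{xb}.$$
For $1\le\ell\le h$, let $H^\ell$ be the union of the sets $A_x$ with $\ell(x,b)=\ell$.

\medskip\noindent
(1) \emph{Each $H^\ell$ is thin.}

\medskip\noindent
If $\ell(x,b)=\ell$ then $\log d_{xb}\ge\theta^3T_{\ell-1}$, and so $|A_x|\le t_{\ell-1}$ by $(\ddagger)$. Any two such indices $x,y$ satisfy $\ell(x,y)\le\ell-1$. This proves (1).

\medskip
Call $\ell,j\in\{1\LL h\}$ \emph{similar} if $\ell\equiv j\pmod r$ and $b_\ell=b_j$. Let $R$ be the set of vertices that belong to some $H^j$ and have a neighbour in $H^\ell$ for some $\ell>j$ similar to $j$.

\medskip\noindent
(2) \emph{$R$ is thin.}

\medskip\noindent
Let $\ell(y,b)=j$ and $\ell(x,b)=\ell$, where $\ell>j$ and $\ell,j$ are similar. Then $\ell(x,y)=\ell$ and $y_\ell=b_\ell$, so
$$\log d_{xy}-\log d_{xb}=\sum_{\substack{1\le i<\ell\\ i\equiv\ell\ (\mathrm{mod}\ r)}}2T_i(x_\ell-b_\ell)(b_i-y_i).$$
The terms with $i>j$ vanish. The term with $i=j$ equals $-2T_j$, because $b_j=b_\ell$ and $y_j=x_\ell$. By $(\dagger)$, the remaining terms total at most $(1-1/\theta)T_j$. So the sum is at most $-(1+1/\theta)T_j\le-\theta^3T_j$.

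By (a), the number of vertices of $V_y$ with a neighbour in $A_x$ is therefore at most
$$2d_{xy}|A_x|\le6n\log n\cdot\exp(-\theta^3T_j).$$
Summing over $x$ and using $(\ddagger)$, we obtain $|R_y|\le t_{\ell(y,b)}$ for all $y\ne b$. Also $R_b=\emptyset$. Since $\ell(y,y')\le\max(\ell(y,b),\ell(y',b))$ whenever $y,y',b$ are distinct, this proves (2).

\medskip
If $\ell,j$ are distinct and similar, then $H^\ell\setminus R$ and $H^j\setminus R$ are anticomplete. There are at most $2r$ similarity classes, so (1) and (c) give $\chi((H^1\cupcup H^h)\setminus R)\le2rk$. By (2) and (c), $\chi(R)\le k$; and $A_b$ is stable. Hence $\chi(A)\le(2r+1)k+1<c$, and $G$ is $(2,c)$-free.

Finally, $|G|\le mn\le n^2$ and $\chi(G)\ge(\log n)^{\alpha+o(1)}$, where $\alpha>K$. To obtain an example with any given large number $n'$ of vertices, take $n=\lfloor\sqrt{n'}\rfloor$ and add isolated vertices. This proves \ref{lower}.
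\end{proof}

\end{document}
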